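\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\GNP}{GNP}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Generic Newton polygons of exponential sums]
{Generic Newton polygons of one-variable exponential sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
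Let $\A^d$ be the space of monic polynomials of degree $d\geq 3$.
Zhu proved that there is a Zariski dense open subset $\cU$ of $\A^d$,
defined over $\Q$, such that the $L$ function of exponential sums of each
$f\in\cU(\overline\Q)$ has the generic Newton polygon at all large primes,
and that this polygon tends to the Hodge polygon. We give a short proof.
One inequality between ceilings isolates a single minor of Dwork's matrix,
whatever the residue field. The leading term of this minor is the reduction
of a determinant over $\Q$, which becomes a Vandermonde determinant at
$g=\sum_{m=0}^{d-1}x^{d-m}/m!$. In particular, $g$ has the generic Newton
polygon at every prime $p>2d$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $d\geq 3$ is an integer and $\A^d$ is the affine space of
polynomials $f=x^d+a_{d-1}x^{d-1}+\cdots+a_0$. For $f\in\A^d(\overline\Q)$
we write $\Q(f)=\Q(a_0,\ldots,a_{d-1})$. Given a prime $p\nmid d$, let
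$E(x)=\exp(\sum_{j\geq0}x^{p^j}/p^j)$ be the Artin--Hasse series. Choose a
zero $\gamma\in\overline\Q_p$ of $\sum_{j\geq0}x^{p^j}/p^j$ with
$\ord_p\gamma=1/(p-1)$, and take $\zeta_p=E(\gamma)$ as our primitive $p$-th
root of unity. For $q=p^a$ and $\bar f\in\A^d(\F_q)$ put
\[
S_\ell=\sum_{x\in\F_{q^\ell}}\zeta_p^{\Tr_{\F_{q^\ell}/\F_p}\bar f(x)},
\qquad
L(\bar f;T)=\exp\Big(\sum_{\ell\geq1}S_\ell\frac{T^\ell}{\ell}\Big)
=\sum_{n\geq 0} b_nT^n.
\]
The series $L(\bar f;T)$ is a polynomial of degree $d-1$ \cite{Weil}. Its
{\em Newton polygon} $\NP(\bar f)$ is the lower convex hull of the points
$(n,\frac1a\ord_pb_n)$, $0\leq n\leq d-1$. The {\em Hodge polygon}
$\HP(\A^d)$ is formed in the same way from the points
$(n,\frac{n(n+1)}{2d})$. The {\em generic Newton polygon} $\GNP(\A^d;\F_p)$
is the lowest of the polygons $\NP(\bar f)$ with $\bar f\in\A^d(\F_p)$,
provided there is a lowest one.

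Our aim is a short proof of the following theorem of Zhu
\cite[Theorem 1.3]{Zhu:2}. The limit statement was conjectured by Wan (see
\cite[Conjecture 1.12]{Wan}). The first slope had been treated by Scholten
and Zhu \cite{SZ}, and polynomials with rational coefficients by Zhu
\cite{Zhu:1}.

\begin{theorem}[Zhu]\label{T:main}
Some Zariski dense open subset $\cU$ of $\A^d$, defined over $\Q$, has the
following property. Let $f\in\cU(\overline\Q)$. For every prime $p$ beyond a
bound depending only on $f$, and every prime $\cP$ of $\Q(f)$ over $p$,
\[
\NP(f\bmod\cP)=\GNP(\A^d;\F_p).
\]
Moreover $\lim_{p\to\infty}\NP(f\bmod\cP)=\HP(\A^d)$.
\end{theorem}

The proof also exhibits one polynomial that is generic at every prime
$p>2d$. Put
\[
g=x^d+\frac{x^{d-1}}{1!}+\frac{x^{d-2}}{2!}+\cdots+\frac{x}{(d-1)!},
\qquad
Y_n=\sum_{i=1}^n\Big\lceil\frac{pi-n}{d}\Big\rceil\quad(0\leq n\leq d-1).
\]

\begin{theorem}\label{T:g}
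For every prime $p>2d$ the polygon $\GNP(\A^d;\F_p)$ exists and equals
$\NP(g\bmod p)$. It is the lower convex hull of the points
$(n,\frac{Y_n}{p-1})$, $0\leq n\leq d-1$.
\end{theorem}

\begin{remark}
There are two difficulties in Theorem \ref{T:main}. We describe how earlier
work meets them and what is different here.

(i) One must show that a single minor of the semilinear Frobenius matrix
controls $b_n$, also when $q\neq p$. Zhu \cite{Zhu:2} passes to Dwork
cohomology and triangularizes the matrix by a fixed point theorem. Blache
and F\'erard \cite{BF}, also in cohomology, expand the minors of the product
of its conjugates. They obtain Proposition \ref{P:minor} below, and the
generic polygon, for $p\geq3d$. Liu, Liu and Niu \cite{LLN} avoid
cohomology, and the above formula for $Y_n$ and the bound for the first $n$
columns in \eqref{E:key} appear in their paper. Moore and Zhu \cite{MZ}
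treat Laurent polynomials, with estimates in the range that corresponds to
$p>2d$. In \cite{BF,LLN,MZ} the unwanted terms are bounded by minimizing
sums of ceilings over permutations and index sets. We use the
Cauchy--Binet formula with row and column weights, a familiar device (see
for instance \cite[Section 2]{Ren}). Our weights are integers adapted to
$n$, and with this choice the minimization is immediate.

(ii) One must show that the leading term of that minor, the Hasse
polynomial, is nonzero, and that its zero set comes from a fixed
hypersurface over $\Q$. In \cite{Zhu:1,BF,LLN,MZ} nonvanishing is proved by
finding a monomial that cannot cancel in a sum over permutations. Ren
\cite{Ren}, who works in any dimension, uses an auxiliary prime and the
Cartier operator. We write the Hasse polynomial as one determinant and
evaluate it at $g$. This also supplies the $\F_p$-point required by the
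definition of $\GNP(\A^d;\F_p)$. The idea of removing $p$ by replacing an
exponent with a congruent rational number comes from \cite{SZ,Zhu:1}, and
Vandermonde determinants have been used for binomials, for example in
\cite{OZ}. To our knowledge the evaluation at $g$ is new.
\end{remark}

Apart from the degree of $L(\bar f;T)$, we quote only the standard
properties of Dwork's splitting function. Section \ref{S:Dwork} states them
and derives the trace formula, using finite matrices. Section \ref{S:minor}
settles (i) and Section \ref{S:Zariski} settles (ii). The two theorems are
deduced in Section \ref{S:proof}.

\section{Dwork's trace formula in brief}\label{S:Dwork}

Everything in this section is classical. Here and in Section \ref{S:minor}
we fix $\bar f=\sum_{i=1}^d\bar a_ix^i\in\A^d(\F_q)$, with $\bar a_d=1$ and
no constant term. We write $[x^m]P$ for the coefficient of $x^m$ in a power
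series $P$; it is $0$ when $m<0$.

Let $\Z_q$ be the unramified extension of $\Z_p$ with residue field $\F_q$,
and let $\cO=\Z_q[\zeta_p]$. Put $v=(p-1)\ord_p$. The element $\gamma$ lies
in $\Z_p[\zeta_p]$ and is a uniformizer of $\cO$, with $v(\gamma)=1$. A hat
denotes the Teichm\"uller lift. Let $\tau$ be the automorphism of $\cO$ that
fixes $\Z_p[\zeta_p]$ and sends $\hat z$ to $\hat z^p$ for $z\in\F_q$. It
preserves $v$, and $\tau^a=1$.

The splitting function $\theta(x)=E(\gamma x)=\sum_{m\ge0}\lambda_mx^m$ has
the following properties \cite[Section 4]{Dwork}:
\begin{gather}
\lambda_m\in\gamma^m\Z_p\ \text{ for all }m,\qquad
\lambda_m=\gamma^m/m!\ \text{ for }m<p;\label{E:lambda}\\
\theta(\hat z)\,\theta(\hat z^p)\cdots\theta(\hat z^{p^{N-1}})
=\zeta_p^{\Tr_{\F_{p^N}/\F_p}z}\quad\text{for }N\geq1,\ z\in\F_{p^N}.
\label{E:split}
\end{gather}
Let $\hat a_i$ be the Teichm\"uller lift of $\bar a_i$, and put
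$G(x)=\prod_{i=1}^d\theta(\hat a_ix^i)$ and $G_m=[x^m]G$.

\begin{lemma}\label{L:G}
One has $v(G_m)\geq\lceil m/d\rceil$. If $0\leq k<p$ and
$k\leq\lceil m/d\rceil$, then $k!\,\gamma^{-k}G_m$ reduces modulo $\gamma$
to $[x^m]\bar f^k$.
\end{lemma}

\begin{proof}
$G_m$ is the sum of the terms $\prod_i\lambda_{m_i}\hat a_i^{m_i}$ with
$m_1+2m_2+\cdots+dm_d=m$. By \eqref{E:lambda} such a term has valuation at
least $\sum m_i\geq\lceil m/d\rceil$. By the multinomial theorem, the terms
with $\sum m_i=k$ add up to
$\frac{\gamma^k}{k!}[x^m](\sum_i\hat a_ix^i)^k$.
\end{proof}

For $R\geq1$ define the $R\times R$ matrices
\[
M_R=(G_{pi-j})_{1\leq i,j\leq R},\qquad
A_R=M_R^{\tau^{a-1}}\cdots M_R^{\tau}M_R.
\]

\begin{lemma}[Dwork]\label{L:trace}
As $R\to\infty$, the polynomials $\det(1-TA_R)$ converge coefficientwise to
a series $C(T)=\sum c_nT^n\in1+T\cO[[T]]$, and
\[
L(\bar f;T)=\frac{C(T)}{(1-qT)\,C(qT)}.
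\]
\end{lemma}

\begin{proof}
Fix $\ell\geq1$ and put $N=a\ell$. For $x\in\F_{q^\ell}$, apply
\eqref{E:split} to each $\bar a_ix^i$ to get
\[
\zeta_p^{\Tr\bar f(x)}=\prod_{t=0}^{N-1}G^{\tau^t}(\hat x^{p^t})
=\sum_{m_0,\ldots,m_{N-1}\geq0}\hat x^{\sum_t m_tp^t}
\prod_{t=0}^{N-1}G_{m_t}^{\tau^t}.
\]
The series converges by Lemma \ref{L:G}. Now sum over $x$. The sum
$\sum_x\hat x^e$ is $q^\ell$ if $e=0$, is $q^\ell-1$ if $e=(q^\ell-1)i_0$
for an integer $i_0\geq1$, and is $0$ otherwise. The equation
$\sum m_tp^t=(p^N-1)i_0$ holds if and only if $m_t=pi_{t+1}-i_t$ for positive
integers $i_1,\ldots,i_N$ with $i_N=i_0$. These are necessarily
$i_t=(i_0+\sum_{u<t}m_up^u)/p^t$. Since $G_m=0$ for $m<0$, we obtain
\[
\frac{S_\ell-q^\ell}{q^\ell-1}
=\sum_{\substack{i_0,\ldots,i_N\geq1\\ i_N=i_0}}\
\prod_{t=0}^{N-1}G^{\tau^t}_{pi_{t+1}-i_t}
=\lim_{R\to\infty}\Tr(A_R^\ell).
\]
Both assertions now follow from
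$\det(1-TA_R)=\exp(-\sum_{\ell\geq1}\Tr(A_R^\ell)T^\ell/\ell)$.
\end{proof}

\section{The dominant minor}\label{S:minor}

Let $p>2d$ and $1\leq n\leq d-1$. For $i\geq1$ define the following integers,
which depend on $n$:
\[
k_i=\Big\lceil\frac{pi-n}{d}\Big\rceil,\qquad
w_i=\Big\lceil\frac{i-n}{d}\Big\rceil .
\]
Thus $Y_n=k_1+\cdots+k_n$. For $i\leq n$ we have $w_i=0$ and
$0<k_i\leq\lceil(p-1)n/d\rceil<p-1$. Put
\[
h_n(\bar f)=\det\big([x^{pi-j}]\bar f^{k_i}\big)_{1\leq i,j\leq n}\in\F_q.
\]

\begin{proposition}\label{P:minor}
One has $v(b_n)\geq aY_n$, with equality if and only if $h_n(\bar f)\neq0$.
\end{proposition}

\begin{proof}
1) Let $D=\det M_n$. Multiply the $i$-th row of $M_n$ by
$k_i!\,\gamma^{-k_i}$. By Lemma \ref{L:G} the resulting matrix has entries
in $\cO$ and reduces to the matrix defining $h_n(\bar f)$. Hence
$v(D)\geq Y_n$, with equality if and only if $h_n(\bar f)\neq0$.

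2) Lemma \ref{L:G} and the inequality
$\lceil x\rceil+\lceil y\rceil\geq\lceil x+y\rceil$ give
\begin{equation}\label{E:key}
v(G_{pi-j})\geq k_i-w_j\qquad\text{for all }i,j\geq1.
\end{equation}
The sequence $k_i-w_i$ is strictly increasing, because $k_{i+1}\geq k_i+2$
and $w_{i+1}\leq w_i+1$. Its first $n$ terms add up to $Y_n$.

Let $R\geq n$, and let $D_{I,J}$ be the minor of $M_R$ with rows $I$ and
columns $J$. By the Cauchy--Binet formula, the coefficient of $(-T)^n$ in
$\det(1-TA_R)$ is
\begin{equation}\label{E:CB}
\sum_{I_0,\ldots,I_{a-1}}\ \prod_{t=0}^{a-1}D_{I_{t+1},I_t}^{\tau^t},
\end{equation}
where the $I_t$ run over the $n$-element subsets of $\{1,\ldots,R\}$ and
$I_a=I_0$. Each $I_t$ occurs once as a set of rows and once as a set of
columns. So by \eqref{E:key} a summand has valuation at least
$\sum_{t=0}^{a-1}\sum_{i\in I_t}(k_i-w_i)$. This exceeds $aY_n$ unless every
$I_t$ is $\{1,\ldots,n\}$. Letting $R\to\infty$ gives
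\[
(-1)^nc_n\equiv D\,D^\tau\cdots D^{\tau^{a-1}}\pmod{\gamma^{aY_n+1}}.
\]
Together with 1), this proves the proposition with $c_n$ in place of $b_n$,
for every $1\leq n\leq d-1$.

3) By Lemma \ref{L:trace}, $b_n-c_n$ is an $\cO$-linear combination of the
$q^mc_{n-m}$ with $1\leq m\leq n$. Comparing sums term by term, we have
$Y_j-Y_{j-1}\leq\lceil(p-1)j/d\rceil<p-1$ for $1\leq j\leq d-1$. Hence
\[
v(q^mc_{n-m})\geq a\big(m(p-1)+Y_{n-m}\big)>aY_n,
\]
and so $b_n\equiv c_n\pmod{\gamma^{aY_n+1}}$.
\end{proof}

\section{The Zariski dense open subset $\cU$ in $\A^d$}\label{S:Zariski}

Let $r\in(\Z/d\Z)^\times$ and $1\leq n\leq d-1$. For $1\leq i\leq n$ let
$s_i$ be the integer with
\[
s_i\equiv-ri\pmod d,\qquad -n\leq s_i<d-n.
\]
Since $r$ is invertible and $n<d$, the $s_i$ are distinct and nonzero.
Attach to $f\in\A^d$ the reversed polynomial
$\phi(y)=1+a_{d-1}y+\cdots+a_1y^{d-1}$, and let
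$\phi^u=\sum_{m\geq0}\binom um(\phi-1)^m$. For $e<d$ only the terms with
$m<d$ contribute to $[y^e]\phi^u$, so
\begin{equation}\label{E:integral}
[y^e]\phi^u\in\Z[1/d!][u,a_1,\ldots,a_{d-1}]\qquad(e<d).
\end{equation}
As $s_i+j<d$ for $j\leq n$, we may define
\[
H_{r,n}(f)=\det\big([y^{s_i+j}]\,\phi^{s_i/d}\big)_{1\leq i,j\leq n}
\in\Z[1/d!][a_1,\ldots,a_{d-1}].
\]
Let $H=\prod_{r,n}H_{r,n}$, and let $\cU\subseteq\A^d$ be the open subset
$H\neq0$. It is defined over $\Q$, and no prime enters its definition.

\begin{lemma}\label{L:reduce}
Let $p>2d$ and $p\equiv r\pmod d$. If $\bar f\in\A^d(\F_q)$ has no constant
term, then $h_n(\bar f)=H_{r,n}(\bar f)$.
\end{lemma}

\begin{proof}
The integer $dk_i-pi$ satisfies the two conditions that define $s_i$, so it
equals $s_i$. From $\bar f(x)=x^d\phi(1/x)$ we get
$[x^{pi-j}]\bar f^{k_i}=[y^{s_i+j}]\phi^{k_i}$. Since
$k_i\equiv s_i/d\pmod p$, the lemma follows from \eqref{E:integral}.
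\end{proof}

\begin{proposition}\label{P:g}
Each $H_{r,n}(g)$ is a unit of $\Z[1/d!]$. In particular $g\in\cU(\Q)$, and
$\cU$ is Zariski dense.
\end{proposition}

\begin{proof}
For $f=g$ we have $\phi\equiv\exp(y)$, and hence $\phi^u\equiv\exp(uy)$,
modulo $y^d$. So the $(i,j)$ entry of the matrix defining $H_{r,n}(g)$ is
$(s_i/d)^{s_i+j}/(s_i+j)!$ if $s_i+j\geq0$, and $0$ otherwise. In both cases
it equals
\[
\frac{s_i^{s_i+1}}{d^{s_i+j}\,(s_i+n)!}\,Q_j(s_i),
\qquad\text{where}\quad Q_j(s)=s^{j-1}\prod_{m=j+1}^n(s+m).
\]
Indeed, if $s_i+j<0$ then the factor with $m=-s_i$ vanishes. The polynomial
$Q_j$ has degree $n-1$ and lowest term $\frac{n!}{j!}s^{j-1}$. Therefore
$(Q_j(s_i))$ is the Vandermonde matrix $(s_i^{j-1})$ times a triangular
matrix with diagonal entries $n!/j!$, and
\[
H_{r,n}(g)=\prod_{i=1}^n\frac{n!\;s_i^{s_i+1}}{i!\;d^{s_i+i}\,(s_i+n)!}
\prod_{1\leq i<j\leq n}(s_j-s_i).
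\]
This is a product of nonzero integers of absolute value at most $d$ and of
inverses of such integers.
\end{proof}

\begin{example}
Let $d=3$, $r=2$ and $n=1$. Then $s_1=1$ and
$H_{2,1}=[y^2]\phi^{1/3}=(3a_1-a_2^2)/9$. This vanishes exactly on the cubics
$(x+b)^3+c$, and its value at $g=x^3+x^2+x/2$ is $1/18$.
\end{example}

\section{The generic Newton polygon and its limit}\label{S:proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:g}]
Let $p>2d$, let $r$ be its class modulo $d$, and let $\Gamma_p$ be the lower
convex hull of the points $(n,\frac{Y_n}{p-1})$, $0\leq n\leq d-1$. Adding a
constant $c$ to $\bar f$ replaces $T$ by $\zeta_p^{\Tr_{\F_q/\F_p}c}\,T$ in
$L(\bar f;T)$, so it changes neither $v(b_n)$ nor $H_{r,n}(\bar f)$. Thus
Proposition \ref{P:minor} and Lemma \ref{L:reduce} show, for every power $q$
of $p$ and every $\bar f\in\A^d(\F_q)$, that
\begin{equation}\label{E:NP}
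\NP(\bar f)\text{ lies on or above }\Gamma_p,
\text{ and equals }\Gamma_p\text{ if }H(\bar f)\neq0.
\end{equation}
By Proposition \ref{P:g}, the polynomial $g\bmod p\in\A^d(\F_p)$ satisfies
$H(g\bmod p)\neq0$. Hence $\GNP(\A^d;\F_p)=\NP(g\bmod p)=\Gamma_p$, which is
Theorem \ref{T:g}.

Now let $f\in\cU(\overline\Q)$, so that $H(f)$ is a nonzero element of the
number field $\Q(f)$. At all but finitely many primes $\cP$ of this field,
the coefficients of $f$ are integral and $H(f)$ is a unit. If $p>2d$ lies
below none of the exceptional primes, then \eqref{E:NP} gives
$\NP(f\bmod\cP)=\Gamma_p=\GNP(\A^d;\F_p)$ for every $\cP$ over $p$.

Finally, $k_i=(pi+s_i)/d$ gives
\[
\frac{Y_n}{p-1}=\frac{n(n+1)}{2d}+\frac{1}{d(p-1)}\sum_{i=1}^n(i+s_i).
\]
Since $|i+s_i|<d$, the polygons $\Gamma_p$ and $\HP(\A^d)$ differ by less
than $d/(p-1)$ everywhere. This proves Theorem \ref{T:main}.
\end{proof}

We end with two complements, neither of which is used above.

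\begin{remark}
The set $\cU$ cannot be enlarged (compare \cite[Theorem 1.1]{MZ} for Laurent
polynomials). The difference $Y_n-Y_{n-1}$ is $\lceil(p-1)n/d\rceil$ minus
the number of $i<n$ with $pi\equiv n\pmod d$, and that number is $0$ or $1$.
For $p>2d$ these differences therefore increase strictly, so each
$(n,\frac{Y_n}{p-1})$ is a vertex of $\Gamma_p$. If $H_{r,n}(f)=0$, then
$\NP(f\bmod\cP)$ misses this vertex for all large primes $p\equiv r\pmod d$,
and there are infinitely many such primes by Dirichlet's theorem.
\end{remark}

\begin{remark}
Formula \eqref{E:CB} also yields Zhu's technical result
\cite[Theorem 3.3]{Zhu:2}. Let $B$ be an $m\times m$ matrix over $\cO$,
$m\geq2$, with leading principal minors $D_1,\ldots,D_m$. Put
$\rho(n,k)=\sum_{i\leq n}\min_{j\leq k}v(B_{ij})$. Suppose there are real
numbers $\delta>2\eta\geq0$ such that, for all $i,n<m$ and $j\leq m$,
\[
v(B_{i+1,j})\geq v(B_{ij})+\delta,\qquad
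v(D_n)\leq\rho(n,n+1)+\eta<\infty.
\]
This is implied by the hypothesis $\delta(B)>m\,\eta(B)$ of \cite{Zhu:2}.
For $n\leq k<m$ we have
$\rho(n,k)-\rho(n,k+1)\leq\rho(k,k)-\rho(k,k+1)\leq\eta$, because
$\rho(k,k)\leq v(D_k)$. Hence $\rho(n,n+e)\geq v(D_n)-\max(e,1)\,\eta$ for
$0\leq e\leq m-n$. For an $n$-element set $I$ put $e(I)=\max I-n$. The minor
$D_{I,J}$ of $B$ has valuation at least $\rho(n,\max J)+\delta\,e(I)$.
Consequently
\[
v(D_{I,J})\geq v(D_n)+(\delta-\eta)\,e(I)-\eta\,e(J),
\]
the case $e(I)=e(J)=0$ being trivial. As $\delta>2\eta$, the summand of
\eqref{E:CB} with all $I_t=\{1,\ldots,n\}$ again dominates. So if $A$ is any
product of $N\geq1$ matrices of the form $B^{\tau^t}$, the coefficient of
$T^n$ in $\det(1-TA)$ has valuation $N\,v(D_n)$. The cases $N=1$ and $N=a$
give Zhu's statement.
\end{remark}

\end{document}
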